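# Spectrum and energies of random digraphs just above the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum and four energies of Erdős–Rényi (ER) random digraphs $D(n,p)$ throughout the barely supercritical phase, where $np=1+\varepsilon$, $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. First, we prove that there are $(2+o(1))\varepsilon^2n$ nonzero eigenvalues, half the order of the giant strong component. Then, we obtain their limiting law: the arguments are uniform, and the rescaled log-moduli $\varepsilon^{-1}\log|Z|$ have a deterministic distribution with upper edge $1/2$. Finally, we deduce that the energies per vertex grow as explicit multiples of $(\langle k\rangle-2)^2$, where $\langle k\rangle$ is the average degree. This proves, down to the critical window, the scaling observed numerically by Martínez-Martínez, Méndez-Bermúdez and Sigarreta. It also shows that the energy ratio they fitted by $\sqrt2$ tends to $\pi/2$.

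## I. Introduction

The eigenvalues of the adjacency matrix govern linear dynamics on a directed network and enter many of its structural descriptors. Among these are the digraph energies, which extend Gutman's sum of the absolute eigenvalues of a graph [1]. They are difficult to control, because the adjacency matrix of a digraph is usually not normal and a single arc can move every eigenvalue.

Martínez-Martínez, Méndez-Bermúdez and Sigarreta [2] computed six energies of ER digraphs with up to 400 vertices. They observed that the mean energies per vertex collapse onto functions of the average degree $\langle k\rangle$, mainly above the percolation threshold, and they fitted linear relations between energies. Their data leave open how the scaling functions emerge from zero and how close to the threshold the scaling holds.

Rigorous spectral laws are available away from the threshold. For matrices with independent Bernoulli entries, the circular law holds in the dense case [3] and in the sparse case with $np\to\infty$ [4]. For fixed $np=d$, Sah, Sahasrabudhe and Sawhney [5] proved that the eigenvalue distribution converges to a law $\mu_d$, which is concentrated at zero for $d\le1$. Coste and Zhu [6] showed that $\mu_d$ has outer radius $\sqrt d$ for $d>1$, as the cavity method predicts [7]. Regular digraphs are treated in Ref. [8].

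Near the threshold, the component structure is known. Łuczak and Seierstad [9] proved that, if $np=1+\varepsilon$ with $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, the largest strong component has $(4+o(1))\varepsilon^2n$ vertices with high probability. For the critical window $\varepsilon=O(n^{-1/3})$, see Ref. [10]. In these ranges all but $o(n)$ eigenvalues vanish, so a spectral law normalized by $n$ does not describe the remaining ones.

In this work we obtain the spectral law and the eigenvalue energies in the whole range between the critical window and fixed $d>1$. To our knowledge, even the number of nonzero eigenvalues was unknown there.

Several ingredients come from earlier work. The kernel decomposition follows Pérez-Giménez and Wormald [11] and is a directed analogue of the model in Ref. [12]. Our cycle-packing calculation uses Aldous's method for the assignment problem [13]. The passage from singular values to eigenvalues is Girko's Hermitization [14], and the use of graph expansion to spread almost-null vectors comes from Refs. [4,5]. The main new estimate, Proposition 7, uses the random lengths of the kernel paths and holds however slowly $\varepsilon$ decreases or $\varepsilon^3n$ grows.

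## II. Topological and spectral properties of barely supercritical ER digraphs

In $D=D(n,p)$, each of the $n(n-1)$ possible arcs is present independently with probability $p$, so $\langle k\rangle=2(n-1)p$. Let $Z_1,\dots,Z_n$ be the eigenvalues of the adjacency matrix $A$, with algebraic multiplicities. Unless stated otherwise,

$$
np=1+\varepsilon,\qquad \varepsilon\to0,\qquad \varepsilon^3n\to\infty. \tag{1}
$$

Paths and cycles are directed, "whp" means with probability tending to one, and $c,C$ denote positive constants.

To describe the limit, let $\tau$ be exponential with rate $3$. For $t\in\mathbb R$ and $\eta>0$, consider the distributional equation

$$
Y\overset d=\begin{cases}\eta+X_1+X_2&\text{with probability }1/3,\\[2pt] \eta+\dfrac{X_1}{1+X_1X_2}&\text{with probability }2/3,\end{cases}
\qquad X_i=\frac1{\eta+\mathrm e^{2t\tau_i}/Y_i}, \tag{2}
$$

where the $Y_i$ and $\tau_i$ are independent copies of $Y$ and $\tau$. The partial derivatives of $\log Y$ with respect to $\log Y_1$ and $\log Y_2$ have absolute sum at most $1-\eta/Y\le2/(2+\eta^2)$. By contraction, Eq. (2) has a unique solution supported on $[\eta,\eta+2/\eta]$. With $Y,Y',\tau$ independent and $Y'\overset d=Y$, put

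$$
\Phi_\eta(t)=6\,\mathbb E\,\frac{\tau YY'}{\mathrm e^{2t\tau}+YY'}. \tag{3}
$$

**Theorem 1.** *There is a probability measure $\varrho$ on $\mathbb R$ with $\varrho((t,\infty))=\lim_{\eta\downarrow0}\Phi_\eta(t)$ at every continuity point. The largest point of its support is $1/2$. Under (1),*

$$
\frac1{2\varepsilon^2n}\sum_{Z_j\ne0}\delta_{(\varepsilon^{-1}\log|Z_j|,\ \arg Z_j)}\longrightarrow\varrho\otimes\frac{d\theta}{2\pi} \tag{4}
$$

*weakly in probability. In particular, whp $D$ has $(2+o(1))\varepsilon^2n$ nonzero eigenvalues.*

The rest of this section proves the theorem.

### A. Core and kernel

The *core* of $D$ is its largest subdigraph with all in- and out-degrees positive. Let it have $N$ vertices and $m$ arcs. We have

$$
\det(I-xA)=\sum_F(-1)^{\#\text{cycles of }F}\,x^{\#\text{arcs of }F}, \tag{5}
$$

where $F$ runs over families of vertex-disjoint cycles. Hence $D$ and its core have the same nonzero eigenvalues.

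To form the *kernel*, discard the isolated cycles of the core. Then replace each maximal path through vertices of total degree two by one arc $e$, and record its length $\ell_e$. A kernel vertex is a *split* if its (in, out)-degrees are $(1,2)$, and a *merge* if they are $(2,1)$. Both are called *cubic*. Half-arcs are called *stubs*.

**Lemma 1.** *Both $N/(\varepsilon^2n)$ and $m/(\varepsilon^2n)$ tend to $4$ in $L^1$. Given its vertex set, of size $N\sim4\varepsilon^2n$, the core is a random multidigraph conditioned on an event of probability bounded away from zero. This multidigraph has the following properties.*

*(a) Whp its isolated cycles have $o(\varepsilon^2n)$ vertices, and its kernel has $K\sim12\varepsilon^3n$ arcs, total length $m'\sim4\varepsilon^2n$, and*

$$
\#\text{splits}\sim\#\text{merges}\sim K/3,\qquad \sum_{\deg a\ge4}2^{\deg a}=o(K). \tag{6}
$$

*(b) Given the degrees and $m'$, the kernel is a uniform matching of out-stubs to in-stubs. The lengths form an independent uniform composition of $m'$ into $K$ positive parts.*

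*Proof.* Choose an integer $L$ with $\varepsilon L\to\infty$ sufficiently slowly. Let $q_j$ be the probability that a path of length $j$ starts at a given vertex. Harris's inequality gives $q_{j+1}\le1-(1-pq_j)^{n-1}$. Thus $q_L$ is at most the probability that a $\mathrm{Bin}(n-1,p)$ branching process survives $L$ generations, which is $(2+o(1))\varepsilon$. Allowing walks instead of paths adds at most $L^2(1+\varepsilon)^L/n=o(\varepsilon)$.

If $uv$ is a core arc, there are walks of length $L$ out of $v$ and into $u$. If they meet, there is a path from $v$ to $u$ of length at most $2L$. This has probability at most $2L(1+\varepsilon)^{2L}/n=o(\varepsilon^2)$, independently of the arc $uv$. Otherwise the van den Berg–Kesten inequality applies. Therefore $\mathbb Em\le(4+o(1))\varepsilon^2n$. By Ref. [9], whp $m\ge N\ge(4-o(1))\varepsilon^2n$, and the first assertion follows.

Given its vertex set $V$, the core is $D(N,p)$ conditioned on positive in- and out-degrees, because maximality of $V$ involves only arcs with an end outside $V$. Generate a multidigraph by giving weight $\lambda^m/m!$, with $\lambda=p/(1-p)$, to each pair of surjections (tail, head) from $\{1,\dots,m\}$ onto $V$. Conditioned on having no loops or multiple arcs, it has the law of the core.

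Its excess $r=m-N$ has probabilities $\pi_r\propto\lambda^r(N+r)!\,a_r^2$, where

$$
a_r=\sum_{j_1+\dots+j_N=r}\ \prod_v\frac1{(j_v+1)!}.
$$

The quantity $(r+1)a_{r+1}/a_r$ is a weighted average of $\sum_v(j_v+1)/(j_v+2)$. It therefore lies between $N/2$ and $\min\{N,(N+r)/2\}$. Put $r_0=\frac12\sqrt{\lambda N^3}\sim4\varepsilon^3n$. The ratio $\pi_{r+1}/\pi_r$ is $(1+o(1))r_0^2/(r+1)^2$ for $r\le4r_0$, and is at most $1/2$ afterwards. Hence $r\sim r_0$ whp.

Given $r$, a vertex has out-degree $j+1$ with probability at most $a_{r-j}/a_r\le(2r/N)^j$. The same holds independently for its in-degree. So the sum in (6) has mean $O(r^2/N)=o(r)$. Consequently there are $r-o(r)$ splits and $r-o(r)$ merges, and $K\sim3r$.

Given the degrees, the stubs are matched uniformly. Multiple arcs, and loops at vertices of degree at least three, have expected number $O(r/N)$. Loops at the other vertices are absent with probability tending to $1/\mathrm e$, by inclusion–exclusion. This bounds the probability of the conditioning event.

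Finally, each matching arises exactly once from a kernel matching by inserting the degree-two vertices in order, each on an existing arc or as a new loop. This is a Pólya urn. If $\ell_0$ vertices lie on isolated cycles, then $(\ell_0+1,(\ell_e))$ is a uniform composition of $m+1$, independent of the kernel. This gives (b), and $\ell_0$ has conditional mean $O(1/\varepsilon)=o(\varepsilon^2n)$. ∎

We now define the *kernel model*. Take any degree sequences satisfying (6) with $K\to\infty$, and any $\varepsilon\to0$. Match the stubs uniformly. Replace each arc $e$ by a path of length $\ell_e=\lceil\tau_e/\varepsilon\rceil$, where the $\tau_e$ are independent copies of $\tau$.

**Lemma 2.** *It suffices to prove (4) in the kernel model, with $K/(6\varepsilon)$ in place of $2\varepsilon^2n$.*

*Proof.* Fix parameters as in Lemma 1(a), and put $h=K/m'\sim3\varepsilon$. Under $\mathbb P$, let the lengths be independent and geometric with mean $1/h$. This is the kernel model with a parameter asymptotic to $\varepsilon$. The uniform composition is $\mathbb Q=\mathbb P(\cdot\mid\Sigma=m')$, where $\Sigma=\sum\ell_e$, and

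$$
\mathbb P(\Sigma=m')=h\,\mathbb P(\mathrm{Bin}(m',h)=K)\ge ch/\sqrt K.
$$

By (5), it is enough to show that $\mathbb P(\mathcal A)\to0$ implies $\mathbb Q(\mathcal A)\to0$ whenever $\mathcal A$ depends only on the kernel and the lengths of its cycles.

Whp the kernel contains $\lfloor K/20\rfloor$ pairwise nonadjacent splits without loops. Fix the kernel and these splits. At such a split, with in-arc $e_0$ and out-arcs $e_1,e_2$, cycle lengths involve only the sums $s_i=\ell_{e_0}+\ell_{e_i}$. Let $\mathcal F$ be generated by these sums and the lengths of all remaining arcs, so that $\mathcal A\in\mathcal F$.

Given $\mathcal F$, we have $\Sigma=\text{const}-\sum\ell_{e_0}$. The $\ell_{e_0}$ are independent, with probabilities proportional to $(1-h)^{-j}$ on $1\le j<\min(s_1,s_2)$. Such a variable has variance at least $c/h^2$ when $1\le h\min(s_1,s_2)\le2$. Let $\mathcal H$ be the event that this condition holds at $cK$ or more chosen splits. For small $c$, $\mathbb P(\mathcal H)\to1$.

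A sum of independent discrete log-concave variables takes each value with probability at most $\mathrm{Var}^{-1/2}$ [15, Theorem 1.1 and Corollary 4.3]. Hence $\mathbb P(\Sigma=m'\mid\mathcal F)\le Ch/\sqrt K$ on $\mathcal H$, so $\mathbb Q(\mathcal A\cap\mathcal H)\le C\mathbb P(\mathcal A)$. Applying the same bound to the $K/2$ or more lengths on which $\mathcal H$ does not depend gives $\mathbb Q(\mathcal H^c)\le C\mathbb P(\mathcal H^c)\to0$. ∎

Until the end of Sec. II we work in the kernel model.

### B. Packings of cycles

The *stem* of a split is its in-arc, and the stem of a merge is its out-arc. The other two arcs are *branches*. By the standard exploration of a random matching, the kernel converges locally in probability to a tree $T$. In $T$, each newly explored end of an arc is independently a stem with probability $1/3$ and a branch with probability $2/3$. For an arc set $F$, write $\tau(F)=\sum_{e\in F}\tau_e$.

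**Lemma 3.** *For each $\gamma>0$, whp:*

*(a) every family $F$ of vertex-disjoint cycles in the kernel has $\tau(F)\le(1/6+\gamma)K$;*

*(b) some vertex-disjoint family $F$ of cycles and at most $\gamma K$ paths has $\tau(F)\ge(1/6-\gamma)K$.*

*Proof.* We construct primal and dual solutions of equal value on $T$. For an arc $e$ with ends $a,b$, we seek numbers $\omega_{ae}$ and $\xi_{ae}=\tau_e+\omega_{be}$. At a vertex with stem $0$ and branches $1,2$, they must satisfy

$$
\omega_0=\max(\xi_1,\xi_2),\qquad \omega_1=\min(\xi_0,-\xi_2),\qquad \omega_2=\min(\xi_0,-\xi_1). \tag{7}
$$

Suppose the inputs $\xi$ are independent with the symmetric logistic tail $g(x)=1/(1+\mathrm e^x)$. Averaged over stems and branches, the output $\omega$ has tail

$$
\tfrac13(2g-g^2)+\tfrac23g^2=g+\tfrac13g'.
$$

Since $\int_0^\infty3\mathrm e^{-3s}(g+g'/3)(x-s)\,ds=g(x)$, the variable $\tau+\omega$ is again logistic. Kolmogorov's extension theorem now defines all the variables directed towards the root, and (7) defines the others. The joint law is unchanged by moving the root between an arc and its end: in both descriptions, the outward subtrees with their inward variables are independent copies.

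Set $q_e=\mathbf 1\{\tau_e+\omega_{ae}+\omega_{be}>0\}$. Size-biasing an exponential variable adds an independent copy of it. Thus, for independent logistic $\xi,\xi'$,

$$
\mathbb E\,\tau_eq_e=\tfrac13\,\mathbb P(\xi+\xi'>0)=\tfrac16. \tag{8}
$$

Also set $c_{ae}=(\xi_{ae}-\omega_{ae})/2$, so that $c_{ae}+c_{be}=\tau_e$. At a vertex with $\xi_1>\xi_2$, Eq. (7) gives $q_2=0$, $q_0=q_1=\mathbf 1\{\xi_0+\xi_1>0\}$, and

$$
2(c_0+c_1)=(\xi_0+\xi_2)_+,\qquad 2(c_0+c_2)=(\xi_0+\xi_1)_+-(\xi_1-\xi_2).
$$

It follows that almost surely

$$
q_0=q_1+q_2,\qquad \Psi(c):=\max(0,\,c_0+c_1,\,c_0+c_2)=\sum_{i=0}^2q_ic_i.
$$

A vertex has three stubs and an arc has two, so (8) gives $\mathbb E\Psi(c)=1/4$.

Let $\bar q_e,\bar c_{ae}$ be the conditional expectations of $q_e,c_{ae}$ given the radius-$R$ neighborhood of $e$ and its weights $\tau$. We retain $\bar c_{ae}+\bar c_{be}=\tau_e$ and $\mathbb E\tau_e\bar q_e=1/6$. Fix a small $\beta>0$. By martingale convergence and Jensen's inequality, for large $R$,

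$$
\mathbb E|\bar q_0-\bar q_1-\bar q_2|\le\beta^2,\qquad \mathbb E\Psi(\bar c)\le\tfrac14+\beta.
$$

Evaluate these local functions on the kernel. On the $o(K)$ arcs whose neighborhood is not a cubic tree, use $\bar q_e=0$ and $\bar c_{ae}=\tau_e/2$. Local averages converge in probability to their means on $T$. A family of disjoint cycles uses, at each cubic vertex, either nothing or the stem and one branch. Therefore

$$
\tau(F)\le\sum_{a\text{ cubic}}\Psi(\bar c_a)+o(K)\le(1/6+\beta)K,
$$

which proves (a).

For (b), let $\operatorname{div}x(a)$ be the out-flow minus the in-flow of $x$ at $a$. Maximize

$$
\sum_e\tau_ex_e-\beta^{-1}\sum_a|\operatorname{div}x(a)|
$$

over $x\in[0,1]^K$ vanishing on arcs at noncubic vertices. The value at $\bar q$ is whp at least $(1/6-\beta)K$. The incidence matrix is totally unimodular, so some maximizer is the indicator of an arc set. This set has weight at least $(1/6-\beta)K$ and at most $\beta\sum\tau_e\le\beta K$ unbalanced vertices.

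Delete its arcs at those vertices. What remains consists of disjoint cycles and at most $3\beta K$ paths. By Cauchy–Schwarz, the deleted weight is $O(\sqrt\beta K)$. Taking $\beta$ small proves (b). ∎

### C. Small singular values

Lemma 3(a) bounds the degree of the polynomial (5) from above. For the lower bound we must control cancellation among its terms.

Index matrices by kernel arcs, and let $B_{ef}$ be the indicator that the head of $e$ is the tail of $f$. Put

$$
M=W-B,\qquad W=\operatorname{diag}(w_e).
$$

The matrix $B$ is the product of the head and tail incidence matrices. Thus (5) and $\det(I-XY)=\det(I-YX)$ give

$$
\det(I-A/z)=\frac{\det M}{\prod_ew_e}\qquad\text{when }w_e=z^{\ell_e}. \tag{9}
$$

Fix $\theta$ with $\theta/\pi$ irrational, and fix $\zeta\in\mathbb C$ with $t=\operatorname{Re}\zeta\ne0$. We take $z=\mathrm e^{i\theta+\varepsilon\zeta}$ and $w_e=z^{\ell_e}$. The characteristic function of the geometric law shows that $(\varepsilon\ell_e,\theta\ell_e\bmod2\pi)$ converges in law to $(\tau,\phi)$, with $\phi$ uniform and independent of $\tau$. Hence

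$$
w_e\ \text{converges in law to}\ \mathrm e^{t\tau+i\phi}. \tag{10}
$$

Constants in this subsection may depend on $t$. The reversed kernel with conjugated weights satisfies the same hypotheses, so the results also apply to $M^*$.

Given an arc set $S$, call a vertex

- *consistent* if none of its arcs is in $S$, or if all its in-arcs and at least one out-arc are in $S$;
- *cancelling* if none of its in-arcs and at least two out-arcs are in $S$.

**Lemma 4.** *There are $\alpha,c_0>0$ such that whp every arc set $S$, of size $s$, satisfies the following.*

*(a) If $s\le s_*:=\log\log K$, then $S$ touches at least $s$ vertices.*

*(b) If $s_*<s\le\alpha K$, more than $s/(100\log(K/s))$ vertices are neither consistent nor cancelling.*

*(c) If $\alpha K\le s\le0.9K$, more than $c_0K$ vertices are not consistent.*

*Proof.* (a) Since $\sum_a2^{\deg a}=O(K)$, the expected number of offending sets of size $s$ is at most $\sum_{j<s}(CK)^js!/(K-s)^s$. The sum over $s\le s_*$ tends to zero.

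For the other parts, put $\rho=s/K$. The vertex types depend only on the sets $O$ and $I$ of out- and in-stubs of $S$. Given such sets, $O$ is matched onto $I$ with probability $\binom Ks^{-1}$.

(b) Give weight $\rho^{2/3}$ to each stub of $O$, weight $\rho^{1/3}$ to each stub of $I$, and an extra factor $\rho^2$ to each vertex of neither type. The stub patterns at a vertex have total weight

- $1+2\rho+O(\rho^{4/3})$ at a split;
- $1+O(\rho^{4/3})$ at a merge;
- at most $1+2^{\deg a}\rho$ at any other vertex $a$.

The product of these totals is at most $\exp[(2/3+O(\rho^{1/3})+o(1))s]$. Each offending pair $(O,I)$ has weight at least $\rho^s\mathrm e^{-s/50}$. Moreover, $\binom Ks\ge(\mathrm e/\rho)^s(1-\rho)^s/(\mathrm e\sqrt s)$. For small $\alpha$ and large $K$, the expected number of offending sets is therefore at most $\mathrm e^{-s/4}$. Sum over $s>s_*$.

(c) Let $I(O)$ consist of the in-stubs of the cubic vertices having an out-stub in $O$. An offending pair has $|I\triangle I(O)|\le3c_0K$. The expected number of offending sets is thus at most

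$$
\sum_{j\le3c_0K}\binom Kj\cdot\mathbb P\big(\big||I(O)|-s\big|\le3c_0K\big),
$$

where $O$ is a uniform $s$-set. At the cost of a factor $K+1$, we may include stubs in $O$ independently with probability $\rho$. Then $|I(O)|$ is a sum of bounded independent variables with mean $s+K\rho(1-\rho)/3+o(K)$. By Hoeffding's inequality, the probability is at most $\mathrm e^{-c(\alpha)K}$, uniformly for small $c_0$. Choose $c_0$ so that the binomial sum is at most $\mathrm e^{c(\alpha)K/2}$. ∎

Given $v\in\mathbb C^K$, $y>0$ and $\Lambda\ge10$, let $S=\{e:|v_e|>y\}$. Call a vertex *regular* if its degree is at most $\Lambda$ and every arc $e$ at it satisfies

$$
\Lambda^{-1}\le|w_e|\le\Lambda,\qquad |(Mv)_e|\le y\Lambda^{-3},\qquad |v_e|\notin(y\Lambda^{-3},y\Lambda^3]. \tag{11}
$$

Let $u_a$ be the sum of $v_f$ over the out-arcs $f$ of $a$. Then $(Mv)_e=w_ev_e-u_a$ for each in-arc $e$ of $a$.

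At a regular vertex, an in-arc in $S$ forces $|u_a|\ge y(\Lambda^2-1)$, while an in-arc outside $S$ forces $|u_a|\le2y\Lambda^{-2}$. The out-arcs outside $S$ contribute at most $y\Lambda^{-2}$ to $u_a$. Hence every regular vertex is consistent or cancelling. The next lemma shows that the random weights make cancellation rare.

**Lemma 5.** *For every $c>0$ there is $\Lambda_0$ such that whp the following holds for all $v$, $y$ and $\Lambda\ge\Lambda_0$. If at most $cK/8$ vertices are irregular, then at most $cK$ regular splits are cancelling.*

*Proof.* Fix the kernel and a small $\kappa>0$, and take $\Lambda_0=1/\kappa$. For $x\ne0$, let $[x]$ be the class of $\log x$ in the torus $\mathbb C/(\mathbb Z+2\pi i\mathbb Z)$. By (10), the limit law of $[w_e]$ has a bounded density. So, for large $K$, every ball of radius $O(\kappa)$ has probability $O(\kappa^2)$.

Suppose the conclusion fails. Let $\mathcal R$ be the set of regular cubic vertices, and let $S'$ consist of the arcs of $S$ with both ends in $\mathcal R$. By (6), $|S'|\ge|S|-cK/2$.

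For $a\in\mathcal R$, list $[v_f]$ for its $o_a$ out-arcs in $S$, together with $[u_a]$ if its in-arcs are in $S$. We count the choices needed to specify a nonempty list within $O(\kappa)$.

- If $o_a=1$, then $u_a=v_f(1+O(\kappa))$. There are $O(\kappa^{-2})$ choices.
- If $a$ is cancelling, then $o_a=2$ and $v_{f'}=-v_f(1+O(\kappa))$. There are again $O(\kappa^{-2})$ choices.
- Otherwise $u_a=v_f+v_{f'}$, and all three are listed. Up to order and signs they are $x$, $bx$ and $(1-b)x$, with $|b|\le|1-b|\le1$. Specify $[x]$, and then $\log b$ if $|b|\ge\kappa$, or $[b]$ if $|b|<\kappa$. Since $|1-b|\ge1/2$, this determines $[1-b]$ within $O(\kappa)$. There are $O(\kappa^{-4}\log(1/\kappa))$ choices.

Since $\sum o_a\le|S|$, all the lists can be specified in at most $(C\log(1/\kappa))^K\kappa^{-2|S|+2cK}$ ways.

For $e\in S'$ with head $a$, we have $[w_e]=[u_a]-[v_e]+O(\kappa)$. A fixed specification is therefore compatible with the independent weights with probability at most $C^K\kappa^{2|S|-cK}$. There are at most $4^K$ pairs $(S,\mathcal R)$. The failure probability is at most $(C\kappa^c\log(1/\kappa))^K$, which tends to zero for small $\kappa$. ∎

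Put $\eta_k=\exp(-\sqrt{K/k})$, and write $P_V$ for the orthogonal projection onto a subspace $V$.

**Lemma 6.** *There is $\delta_0>0$ such that whp the following holds for all $1\le k\le\delta_0K$. If $\dim V\ge k/2$ and $\|Mv\|\le\eta_k\|v\|$ on $V$, then $(P_V)_{ee}\ge\eta_k^{1/10}$ for at least $3K/4$ arcs.*

*Proof.* Assume the conclusions of Lemma 4 and of Lemma 5 with $c=c_0/2$. Assume also that $\sum_e\mathrm e^{\tau_e}\le2K$ and $\min_e\tau_e\ge K^{-2}$. All of these hold whp.

We may take $\dim V=\lceil k/2\rceil$. The diagonal entries of $P_V$ lie in $[0,1]$ and sum to $\dim V$, so at least $k/4$ of them are at least $k/(4K)$. Applying Markov's inequality to a standard complex Gaussian vector in $V$, we find $v\in V$ such that:

1. $\|v\|^2\le2k$;
2. $|v_e|^2\ge k/(400K)$ for at least $k/8$ arcs;
3. $|v_e|^2\le100(P_V)_{ee}$ for all but $K/10$ arcs.

Put $L=\log(K/k)$, which is large when $\delta_0$ is small, and put $\Lambda=\mathrm e^{L^2}$. Let $s_j=\#\{e:|v_e|>\Lambda^{-3j}\}$. Since $k/8\le s_1\le s_2\le\dots\le K$, there is $j$ with $2\le j\le L^3-1$ and

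$$
s_{j+1}\le(1+O(L^{-2}))s_{j-1}.
$$

Take $y=\Lambda^{-3j}$ and $s=|S|=s_j\ge k/8$. The three conditions in (11) fail on at most

$$
CK\mathrm e^{-L^2/|t|},\qquad 2k\eta_k^2\mathrm e^{6L^5},\qquad s_{j+1}-s_{j-1}
$$

arcs, respectively. Only $O(K2^{-\Lambda})$ vertices have degree above $\Lambda$. As $\eta_k=\exp(-\mathrm e^{L/2})$, there are $O(s/L^2)$ irregular vertices.

Suppose $s\le s_*$. Then $L\sim\log K$ and every vertex is regular. Every arc of $S$ has a successor in $S$, so $S$ contains a cycle. No other arc of $S$ leaves a vertex of this cycle, since following its successors would contradict Lemma 4(a). For consecutive arcs $e,f$ of the cycle, we thus have $w_ev_e=(1+O(1/\Lambda))v_f$. Multiplying gives $|t|\sum\varepsilon\ell_e=O(s_*/\Lambda)$ around the cycle, contrary to $\varepsilon\ell_e\ge K^{-2}$.

Lemma 4(b) excludes $s_*<s\le\alpha K$, since $\log(K/s)\le L+3$. By Lemma 5, at most $c_0K$ vertices are not consistent, so Lemma 4(c) excludes $\alpha K\le s\le0.9K$.

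Therefore $s>0.9K$. By property 3, at least $0.8K$ arcs satisfy $(P_V)_{ee}\ge\mathrm e^{-6L^5}/100\ge\eta_k^{1/10}$. ∎

Since $3/4>1/2$, the left and right almost-null spaces are spread over many common arcs. This allows us to use the randomness on the diagonal of $M$.

**Proposition 7.** *Let $\sigma_1\le\dots\le\sigma_K$ be the singular values of $M$. Then*

$$
\lim_{\delta\downarrow0}\limsup_{K\to\infty}\mathbb P(\sigma_k\le\eta_k\text{ for some }k\le\delta K)=0.
$$

*Proof.* Let $\mathcal G$ be the event that Lemma 6 holds for both $M$ and $M^*$. Fix $k\le\delta K$ with $\delta\le\delta_0$, and put $\eta=\eta_k$, $r=\lceil k/2\rceil$ and

$$
P=\eta^2(M^*M+\eta^2)^{-1},\qquad Q=\eta^2(MM^*+\eta^2)^{-1}.
$$

For an ordered $r$-tuple $E$ of distinct arcs, let $\mathcal B_E$ be the event that both principal submatrices $P_E,Q_E$ have determinant at least $(\eta^{1/10}/2)^r$.

Suppose $\mathcal G$ holds and $\sigma_k\le\eta$. Let $V,V'$ be the right and left singular spaces of the $k$ smallest singular values. Then $P\ge P_V/2$ and $Q\ge P_{V'}/2$. After choosing $j<r$ arcs, apply Lemma 6 to the vectors of $V$, and of $V'$, that vanish on those arcs. At least $K/2$ arcs satisfy its conclusion for both subspaces. By Gram–Schmidt, the successive diagonal entries multiply to the principal minors of $P_V$ and $P_{V'}$. Hence $\mathcal B_E$ holds for at least $(K/2)^r$ tuples.

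Now fix $E$, the kernel, and the weights outside $E$. The Schur complement of $\left(\begin{smallmatrix}\eta&M\\-M^*&\eta\end{smallmatrix}\right)$ onto the two copies of $E$ has the form

$$
\begin{pmatrix}a&\Delta\\-\Delta^*&b\end{pmatrix},\qquad \Delta=W_E-\Gamma.
$$

Here $a,b$ are positive definite and $\Gamma$ does not depend on $W_E$. The diagonal blocks of its inverse are $Q_E/\eta$ and $P_E/\eta$. Therefore

$$
\eta Q_E^{-1}=a+\Delta b^{-1}\Delta^*\ge a,\qquad
\eta P_E^{-1}=b+\Delta^*a^{-1}\Delta\ge\eta^{-1}\Delta^*Q_E\Delta.
$$

This gives $\|Q_E^{1/2}\Delta P_E^{1/2}\|\le\eta$.

The eigenvalues of $P_E$ and $Q_E$ are at most one. On $\mathcal B_E$, each matrix thus has at most $r/8$ eigenvalues below $\eta^{4/5}/256$. Removing the corresponding eigenspaces shows that $\Delta$ is within $256\eta^{1/5}$, in operator norm, of a matrix of rank at most $r/4$.

If two values $W_E,W_E'$ both produce $\mathcal B_E$, their difference is within $512\eta^{1/5}$ of a matrix of rank at most $r/2$. This difference is diagonal, so at least $r/2$ of its diagonal entries have modulus at most $512\eta^{1/5}$. Fixing one such $W_E'$ gives

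$$
\mathbb P(\mathcal B_E)\le2^r\beta^{r/2},\qquad
\beta=\sup_{x\in\mathbb C}\mathbb P\big(|w_e-x|\le512\,\mathrm e^{-1/(5\sqrt\delta)}\big).
$$

Markov's inequality for the number of tuples yields $\mathbb P(\mathcal G,\ \sigma_k\le\eta_k)\le(4\sqrt\beta)^r$. For small $\beta$, the sum over $k$ is $O(\sqrt\beta)$. The limit law in (10) has no atoms, so $\limsup_K\beta\to0$ as $\delta\downarrow0$. ∎

### D. The logarithmic potential

**Proposition 8.** *There is a finite convex function $U(t)\ge\max(0,-t/6)$ such that, for $z$ as in Sec. II C,*

$$
K^{-1}\log|\det(I-A/z)|\longrightarrow U(\operatorname{Re}\zeta)
$$

*in probability. Wherever $U$ is differentiable, $-6U'(t)=\lim_{\eta\downarrow0}\Phi_\eta(t)$.*

*Proof.* For any real $t$, let $\widetilde M$ have weights $\tilde w_e=\mathrm e^{t\tau_e+i\phi_e}$, with independent uniform phases. The singular value distribution of $\widetilde M$ converges in probability to a deterministic law $\nu_t$. Indeed, deleting entries at noncubic vertices and truncating large weights has small relative rank, and afterwards all moments are bounded local averages. By (10), $M$ has the same limit.

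Large singular values cause no difficulty for logarithmic integrals, because $\sum_j\sigma_j^b\le\sum_{e,f}|M_{ef}|^b$ has mean $O(K)$ for small $b>0$. Thus, for $0<\eta\le1$,

$$
U_\eta(t):=\frac12\int\log(s^2+\eta^2)\,d\nu_t(s)-\frac t3
=\lim\frac{\mathbb E\log\det(\widetilde M^*\widetilde M+\eta^2)}{2K}-\frac t3. \tag{12}
$$

*Convexity and lower bound.* The Cauchy–Binet formula gives

$$
\det(\widetilde M^*\widetilde M+\eta^2)=\sum_{|I|=|J|}\eta^{2(K-|I|)}|\det\widetilde M_{IJ}|^2. \tag{13}
$$

The logarithm is subharmonic when $t$ is allowed to be complex. Its average over the phases depends only on $\operatorname{Re}t$, and so it is convex in real $t$. Hence $U_\eta$ is convex.

Take $F$ from Lemma 3(b). Delete the rows of the last arcs of its paths and the columns of their first arcs. The remaining minor is affine in each weight. The coefficient of $\prod_{e\notin F}\tilde w_e$ in it is $\pm1$, because the corresponding submatrix of $B$ is a permutation matrix.

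The mean of $\log|a+b\mathrm e^{i\phi}|$ is $\log\max(|a|,|b|)$. Applying this one phase at a time, the phase average of half the logarithm of (13) is at least

$$
\gamma K\log\eta+t\sum_{e\notin F}\tau_e.
$$

The choice $F=\emptyset$ is always available as well. Taking expectations and letting $\gamma\downarrow0$ gives $U_\eta(t)\ge\max(0,-t/6)$. So $U=\lim_{\eta\downarrow0}U_\eta$ is finite and convex and obeys the same bound.

*Removal of $\eta$.* Suppose $\sigma_k>\eta_k$ for all $k\le\delta K$. Splitting the sum at $\delta K$ gives, for large $K$,

$$
0\le\frac1{2K}\sum_k\log\Big(1+\frac{\eta^2}{\sigma_k^2}\Big)\le\delta+2\sqrt\delta+\eta^2\mathrm e^{2/\sqrt\delta}.
$$

Let $K\to\infty$, then $\eta\downarrow0$, then $\delta\downarrow0$. Proposition 7 gives $K^{-1}\log|\det M|\to U(t)+t/3$ in probability. Since $K^{-1}\sum\log|w_e|\to t/3$, Eq. (9) proves the convergence claim.

*The derivative.* Put $G=(\widetilde M^*\widetilde M+\eta^2)^{-1}\widetilde M^*$. The $t$-derivative of $\frac12\log\det(\widetilde M^*\widetilde M+\eta^2)$ is $\sum_e\tau_e\operatorname{Re}(\tilde w_eG_{ee})$. Since $G\widetilde W=G\widetilde M+GB$, we have $|\tilde w_eG_{ee}|\le1+\deg(\text{tail of }e)/\eta$. The summands are therefore uniformly integrable.

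On $T$, the operator $\left(\begin{smallmatrix}0&\widetilde M\\\widetilde M^*&0\end{smallmatrix}\right)$ is a bounded perturbation of a direct sum of Hermitian $2\times2$ blocks. It is essentially self-adjoint, so local convergence implies convergence in law of its resolvent entries at $i\eta$ [16]. Its graph is a tree, with one edge joining the row and the column of each arc.

Cut the edge of the root arc $e$, and call the diagonal resolvent entries at its two ends $i/Y$ and $i/Y'$. They are independent. By the Schur formula, each other arc at the same vertex contributes the variable $X_i$ of Eq. (2). At a stem the two contributions add, giving $Y=\eta+X_1+X_2$. At a branch, the second branch is reached through the stem, giving $Y=\eta+(X_1^{-1}+X_2)^{-1}$. Thus $Y$ and $Y'$ solve (2).

Restoring the edge gives $\tilde w_eG_{ee}=\mathrm e^{2t\tau_e}/(\mathrm e^{2t\tau_e}+YY')$. The derivatives of the convex functions converging to $U_\eta$ in (12) therefore tend to $-\Phi_\eta(t)/6$. This number is a subgradient of $U_\eta$ at $t$. As $\eta\downarrow0$, such subgradients converge to $U'(t)$ wherever that derivative exists. ∎

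### E. Proof of Theorem 1

Define $\varrho=6U''$ in the sense of distributions. The bound $U\ge\max(0,-t/6)$ gives $U'(-\infty)\le-1/6$ and $U'(+\infty)\ge0$. Thus $\varrho$ has mass at least one.

Let $\mu_K$ be the measure on the left of (4), with the normalization of Lemma 2. The number of nonzero eigenvalues is the degree of (5). By Lemma 3(a), whp this is at most

$$
\varepsilon^{-1}\max_F\tau(F)+K\le(1+o(1))\frac K{6\varepsilon}.
$$

Thus $\mu_K$ has mass at most $1+o(1)$ whp.

Fix $\theta$ with $\theta/\pi$ irrational. The function

$$
f_\theta(\zeta)=K^{-1}\log|\det(I-\mathrm e^{-i\theta-\varepsilon\zeta}A)|
$$

is subharmonic. By (5), it is at most $\log2+|\operatorname{Re}\zeta|K^{-1}\sum\varepsilon\ell_e$.

By Proposition 8 and Fubini's theorem, every subsequence has a further subsequence along which, almost surely, these upper bounds stay locally bounded and $f_\theta(\zeta)\to U(\operatorname{Re}\zeta)$ almost everywhere. A sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [17, Theorem 4.1.9]. Hence $f_\theta\to U(\operatorname{Re}\zeta)$ in $L^1_{\rm loc}$, in probability.

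Let $\varphi,\chi\ge0$ be continuous and compactly supported, with $\int\chi=1$. Taking Laplacians gives

$$
J(\theta):=\frac6K\sum_{\zeta}\varphi(\operatorname{Re}\zeta)\chi(\operatorname{Im}\zeta)\longrightarrow J_\infty:=\frac1{2\pi}\int\varphi\,d\varrho
$$

in probability. The sum is over the zeros of the determinant, namely $\zeta=\varepsilon^{-1}(\log Z_j-i\theta)$ with all branches of the logarithm. For a continuous $\psi\ge0$ on the circle, a change of variables gives, whp,

$$
\int_0^{2\pi}\psi(\theta)J(\theta)\,d\theta=\int\varphi\otimes\psi\,d\mu_K+o(1).
$$

Apply bounded convergence to $\min(J,J_\infty)$. It follows that whp

$$
\int\varphi\otimes\psi\,d\mu_K\ge\int\varphi\,d\varrho\int\psi\,\frac{d\theta}{2\pi}-o(1). \tag{14}
$$

Together with the two mass bounds, (14) shows that $\varrho$ has mass exactly one. For $0\le\varphi,\psi\le1$, apply (14) also to $\varphi\otimes(1-\psi)$ and to compactly supported minorants of $(1-\varphi)\otimes1$. This gives the reverse inequality, and (4) follows by Lemma 2.

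Since the mass is one, $U'(+\infty)=0$. Proposition 8 now gives the stated formula for $\varrho((t,\infty))$.

It remains to locate the upper edge. As in Ref. [6], we decide whether $Y$ vanishes as $\eta\downarrow0$. Since $X_i\le\mathrm e^{-2t\tau_i}Y_i$, Eq. (2) gives, for $t>0$,

$$
\mathbb EY\le\eta+\frac4{3+2t}\,\mathbb EY.
$$

For $t>1/2$ this yields $\mathbb EY=O(\eta)$, and hence $\Phi_\eta(t)\to0$.

For $0<t<1/2$, write $\hat X=\min(X,1)$ and $\hat Y=\min(Y,1)$, and let $x=\mathbb E\hat X_1>0$. The two cases of (2) give, respectively,

$$
\hat Y\ge\hat X_1+\hat X_2-\hat X_1\hat X_2,\qquad \hat Y\ge\hat X_1(1-\hat X_2).
$$

So $\mathbb E\hat Y\ge4x/3-x^2\ge x/3$. Also $\hat X_i\ge\mathrm e^{-2t\tau_i}\hat Y_i/(1+\eta)$. Combining these inequalities gives

$$
x\ge\frac{4-(3+2t)(1+\eta)}3.
$$

Therefore $\Phi_\eta(t)\ge6\,\mathbb E[\tau/(1+\mathrm e^{2t\tau})]\,(x/3)^2$ stays bounded away from zero as $\eta\downarrow0$. The upper edge is exactly $1/2$. ∎

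## III. Energy of barely supercritical ER digraphs

### A. Short review of the energies

Four of the energies compared in Ref. [2] are functions of the adjacency eigenvalues:

$$
\begin{aligned}
\mathcal S(D)&=\sum_j|Z_j|,& e(D)&=\sum_j|\operatorname{Re}Z_j|,\\
E_\iota(D)&=\sum_j|\operatorname{Im}Z_j|,& E_p(D)&=\sum_j|\operatorname{Re}Z_j\operatorname{Im}Z_j|.
\end{aligned}
$$

The second is the Peña–Rada energy [18], and the last two are the iota energy and the p-energy. Their history is reviewed in Ref. [2], which also proposes the empirical relation $\mathcal S(D)\approx\sqrt2\,e(D)$. The Nikiforov and Hermitian energies come from self-adjoint matrices and are not treated here.

### B. Energies of ER digraphs near the threshold

**Theorem 2.** *Under (1), the following limits hold in $L^1$:*

$$
\frac{\mathcal S(D)}{\varepsilon^2n}\to2,\qquad
\frac{e(D)}{\varepsilon^2n}\to\frac4\pi,\qquad
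\frac{E_\iota(D)}{\varepsilon^2n}\to\frac4\pi,\qquad
\frac{E_p(D)}{\varepsilon^2n}\to\frac2\pi.
$$

*Proof.* By Theorem 1, whp all but $o(\varepsilon^2n)$ of the nonzero eigenvalues have modulus $1+o(1)$, and their arguments equidistribute.

To control the exceptions, write the adjacency matrix of the core as $A_0+A_1$. Here $A_0$ contains the arcs whose tail has out-degree one and whose head has in-degree one. Then $\|A_0\|\le1$, and $A_1$ has at most $4(m-N)$ nonzero entries. By Weyl's inequalities between eigenvalues and singular values, any $r$ eigenvalues satisfy

$$
\sum|Z_j|^2\le2r+8(m-N).
$$

Lemma 1 gives $m-N=o(\varepsilon^2n)$ whp. With Cauchy–Schwarz, the exceptions therefore contribute $o(\varepsilon^2n)$ to each energy.

The means of $1$, $|\cos\theta|$, $|\sin\theta|$ and $|\cos\theta\sin\theta|$ on the circle are $1$, $2/\pi$, $2/\pi$ and $1/\pi$. This proves convergence in probability. Finally, Schur's inequality gives $\sum|Z_j|^2\le m$ and $\sum|Z_j|\le\sqrt{Nm}\le m$. Each energy is thus at most $m$, and $m/(\varepsilon^2n)$ is uniformly integrable by Lemma 1. ∎

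Theorem 2 also determines the onset of the scaling functions at fixed degree. Angle brackets denote ensemble averages.

**Corollary.** *For $p=d/n$ with $d>0$ fixed, the limit $s(d)=\lim\langle\mathcal S(D)\rangle/n$ exists. Both $\langle e(D)\rangle/n$ and $\langle E_\iota(D)\rangle/n$ tend to $2s(d)/\pi$. Moreover, $s(d)=0$ for $d\le1$, $s(d)>0$ for $d>1$, and*

$$
s(d)\sim2(d-1)^2\qquad\text{as }d\downarrow1. \tag{15}
$$

*Proof.* The assertions before (15) follow from known results. For independent $\mathrm{Bernoulli}(d/n)$ entries, the eigenvalue distribution converges in probability to a rotationally invariant law $\mu_d$, which equals $\delta_0$ for $d\le1$ [5]. For $d>1$ it has outer radius $\sqrt d$ [6]. The convergence survives conditioning on a zero diagonal, whose probability tends to $\mathrm e^{-d}$. The bound $\mathbb E\sum|Z_j|^2\le dn$ allows us to integrate functions of linear growth. Hence $s(d)=\int|z|\,d\mu_d$, and rotational invariance gives the factor $2/\pi$.

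For (15), take any $\varepsilon_j\downarrow0$. Choose increasing $n_j$ with $\varepsilon_j^3n_j\ge j$ such that, at $n=n_j$ and $d=1+\varepsilon_j$, the mean $\langle\mathcal S(D)\rangle/n_j$ is within $\varepsilon_j^3$ of $s(1+\varepsilon_j)$. Theorem 2 along this sequence gives $s(1+\varepsilon_j)/\varepsilon_j^2\to2$. ∎

## IV. Conclusions and discussion

We have described the nonzero spectrum of ER digraphs throughout the barely supercritical phase. Asymptotically, half of the eigenvalues of the giant strong component vanish. The other half form a ring of width of order $\varepsilon$ around the unit circle, with the radial law given by Eqs. (2) and (3). The outer edge of this law corresponds to $|Z|=\mathrm e^{\varepsilon/2}$, which agrees to first order with the radius $\sqrt{np}$ known at fixed degree [6].

Since $\langle k\rangle-2\sim2\varepsilon$, Theorem 2 can be written as

$$
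\frac{\langle\mathcal S\rangle}n\sim\frac{(\langle k\rangle-2)^2}2,\qquad
\frac{\langle e\rangle}n\sim\frac{\langle E_\iota\rangle}n\sim\frac{(\langle k\rangle-2)^2}\pi,\qquad
\frac{\langle E_p\rangle}n\sim\frac{(\langle k\rangle-2)^2}{2\pi},
$$

whenever $n^{-1/3}\ll\langle k\rangle-2\ll1$. The same formulas hold whp for a single digraph. Thus the scaling with $\langle k\rangle$ proposed in Ref. [2] is valid down to the critical window, with threshold $\langle k\rangle=2$ and critical exponent $2$. The limiting ratio $\langle\mathcal S\rangle/\langle e\rangle$ is $\pi/2$, rather than the fitted $\sqrt2$, both in this range and for every fixed $np>1$.

Our results give no rate of convergence and make no claim inside the critical window. We also do not know whether $\varrho$ has a closed form.

## References

[1] I. Gutman, The energy of a graph, Ber. Math.-Statist. Sekt. Forschungsz. Graz **103**, 1 (1978).

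[2] C. T. Martínez-Martínez, J. A. Méndez-Bermúdez, and J. M. Sigarreta, Topological and spectral properties of random digraphs, arXiv:2311.07854.

[3] T. Tao and V. Vu, Random matrices: universality of ESDs and the circular law, Ann. Probab. **38**, 2023 (2010).

[4] M. Rudelson and K. Tikhomirov, The sparse circular law under minimal assumptions, Geom. Funct. Anal. **29**, 561 (2019).

[5] A. Sah, J. Sahasrabudhe, and M. Sawhney, The limiting spectral law for sparse iid matrices, arXiv:2310.17635.

[6] S. Coste and Y. Zhu, The spectral edge of sparse directed Erdős–Rényi graphs, arXiv:2609.18369.

[7] F. L. Metz, I. Neri, and T. Rogers, Spectral theory of sparse non-Hermitian random matrices, J. Phys. A **52**, 434003 (2019).

[8] Y. He and J. Huang, The oriented Kesten–McKay law for random regular digraphs, arXiv:2609.05297.

[9] T. Łuczak and T. G. Seierstad, The critical behavior of random digraphs, Random Struct. Algorithms **35**, 271 (2009).

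[10] M. Coulson, The critical window in random digraphs, arXiv:1905.00624.

[11] X. Pérez-Giménez and N. Wormald, Asymptotic enumeration of strongly connected digraphs by vertices and edges, Random Struct. Algorithms **43**, 80 (2013).

[12] J. Ding, J. H. Kim, E. Lubetzky, and Y. Peres, Anatomy of a young giant component in the random graph, Random Struct. Algorithms **39**, 139 (2011).

[13] D. Aldous, The ζ(2) limit in the random assignment problem, Random Struct. Algorithms **18**, 381 (2001).

[14] C. Bordenave and D. Chafaï, Around the circular law, Probab. Surv. **9**, 1 (2012).

[15] S. G. Bobkov, A. Marsiglietti, and J. Melbourne, Concentration functions and entropy bounds for discrete log-concave distributions, arXiv:2007.11030.

[16] C. Bordenave and M. Lelarge, Resolvent of large random graphs, Random Struct. Algorithms **37**, 332 (2010).

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

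[18] I. Peña and J. Rada, Energy of digraphs, Linear Multilinear Algebra **56**, 565 (2008).
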